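\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\dd}{\mathfrak d}
\newcommand{\lf}{\mathfrak l}
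\newcommand{\nn}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\af}{\mathfrak a}
\newcommand{\op}{\mathrm{op}}

\title{Coideal subalgebras of connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper classifies the one-sided coideal subalgebras of a connected Hopf algebra $H$ of finite Gelfand--Kirillov dimension, over a field of characteristic zero, in terms of its Lie bialgebra $\g$. The only hypothesis is that the cobracket vanishes in the semisimple quotient of $\g$. It holds whenever $\g$ is solvable, and for all connected graded Hopf algebras. We construct a canonical, dimension-preserving bijection between the coisotropic subalgebras of $\g$ and the right coideal subalgebras of $H$, homogeneous or not. The proof joins two opposite filtrations of $\g$ by a segment of filtrations and patches local solutions along it. As an illustration, we explain the jumps that Yu and Zhou observed in GK-dimension three.
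\end{abstract}

\section{Introduction}

In characteristic zero, the Cartier--Milnor--Moore theorem identifies cocommutative connected Hopf algebras with enveloping algebras. It also identifies their coideal subalgebras with Lie subalgebras. Connected Hopf algebras of finite Gelfand--Kirillov (GK) dimension that are neither commutative nor cocommutative have been studied intensively since the work of Zhuang \cite{Zh13}; see \cite{BOZZ15,BG16,ZSL20,YZ26}. A central aim is to reduce these algebras and their substructures to linear data in the same way.

For the Hopf algebras themselves this is known. Etingof and Gelaki \cite{EG08} showed that the Etingof--Kazhdan quantization \cite{EK96,EK98} can be evaluated at $\hbar=1$ for Lie bialgebras with nilpotent dual, and that every connected Hopf algebra of finite GK-dimension arises in this way. So each such $H$ has a finite-dimensional Lie bialgebra $(\g,\delta)$. The correspondence is functorial, and therefore describes Hopf subalgebras.

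Functoriality says nothing about one-sided coideal subalgebras, the quantum homogeneous spaces of $H$, which are far more numerous. Brown and Gilmartin \cite{BG16} established their basic ring-theoretic and homological properties. Yu and Zhou \cite{YZ26} proved that those of an iterated Hopf Ore extension are iterated Ore extensions. They also gave an algorithm that lists them, one Hopf algebra at a time, by solving equations for the coefficients of PBW generators. In GK-dimension three they found that the answer jumps at special values of the parameters, and their paper closes by asking for a conceptual explanation.

The natural classical counterpart is a \emph{coisotropic subalgebra}: a Lie subalgebra $\h\subseteq\g$ with $\delta(\h)\subseteq\h\wedge\g$. These describe Drinfeld's Poisson homogeneous spaces of group type \cite{Dr93}. Etingof and Kazhdan \cite{EK95} quantized those that are Lie subbialgebras. The existence of a quantization in general, even over $\Bbbk[[\hbar]]$, is recorded as open in \cite{CG06,Oh10}, and Ohayon found an obstruction to quantization by universal formulas \cite{Oh12}. A classification requires more than existence: the quantization must converge at $\hbar=1$, it must be canonical, and it must exhaust the coideal subalgebras. Our main theorem provides all of this.

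\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $H$ be a connected Hopf algebra of finite GK-dimension, with Lie bialgebra $(\g,\delta)$. Assume that
\begin{equation}\label{hyp}
\delta(\g)\subseteq\rad(\g)\wedge\g ,
\end{equation}
where $\rad(\g)$ is the solvable radical. Then there is a canonical bijection
\[
\{\text{coisotropic subalgebras of }\g\}\longrightarrow\{\text{right coideal subalgebras of }H\},\qquad \h\mapsto A(\h),
\]
and $\GKdim A(\h)=\dim\h$. The algebras $S(A(\h))$, where $S$ is the antipode, are exactly the left coideal subalgebras.
\end{thm}

Here ``canonical'' means that the bijection depends only on the associator used to define $\g$. Condition \eqref{hyp} is empty when $\g$ is solvable. It also holds whenever $H$ has an $\mathbb N$-grading with cocommutative degree-zero part (Remark \ref{graded}). The theorem therefore covers all enveloping algebras, all coordinate rings of unipotent groups, all connected graded Hopf algebras of finite GK-dimension, and the umbrella algebra $\mathrm{UM}(2,2)$ discussed in \cite{YZ26}. No homogeneity is required of the coideal subalgebras.

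A subspace $\h$ is coisotropic exactly when it and its annihilator in $\g^*$ are both subalgebras. This gives the following consequence.

\begin{corollary}\label{intro-cor}
In the setting of Theorem \ref{intro-main}, the right coideal subalgebras of GK-dimension $m$ are parametrized by the $\Bbbk$-points of a closed subscheme of the Grassmannian of $m$-planes in $\g$. Those of GK-dimension $\GKdim H-1$ correspond to the Lie subalgebras of codimension one in $\g$.
\end{corollary}

We now outline the proof. Let $\dd=\g\oplus\g^*$ be the double. Etingof and Kazhdan \cite[\S2.3]{EK95} observed that for a Lagrangian subalgebra $\lf\subseteq\dd$, the module $M_\lf=U(\dd)/U(\dd)\lf$ is a coalgebra over the quantum double; see also \cite{EKS00}. We define $A(\h)$ as the stabilizer of a grouplike element in a completion of $M_\lf$, where $\lf$ is the sum of $\h$ and its annihilator.

The obstructions to finding this grouplike element have two essential components. One vanishes for a filtration $F_0$ in which $\g$ has nonpositive weights. The other vanishes for a filtration $F_1$ in which $\g$ has nonnegative weights. In general no basis is adapted to $F_0$, $F_1$ and $\h$ at once, so the two arguments cannot be combined directly. We therefore move along the segment $F_\lambda$, $0\le\lambda\le1$. On short intervals adapted bases exist. The weights of $\g$ increase along the segment while those of $\g^*$ decrease, and this lets us patch the local solutions, in the manner of a Birkhoff factorization. For the converse we build a coalgebra from a given coideal subalgebra, dequantize it on short intervals, and patch again.

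Condition \eqref{hyp} is used only to construct $F_1$. It fails, for example, for $\mathfrak{sl}_3$ with the coboundary of $e_{12}\wedge e_{13}$ as cobracket. We leave this case open.

\begin{question}
Does Theorem \ref{intro-main} hold without \eqref{hyp}? Does the bijection preserve inclusions?
\end{question}

The paper is organized as follows. Section \ref{sec:prelim} recalls the Etingof--Kazhdan construction. Section \ref{sec:filt} sets up the segment of filtrations. Section \ref{sec:quant} constructs $A(\h)$, and Section \ref{sec:dequant} proves that the construction is bijective. Section \ref{sec:comp} treats GK-dimension three.

\paragraph{Notation and conventions.}
The base field $\Bbbk$ has characteristic zero. A right coideal subalgebra is a unital subalgebra $A$ with $\Delta(A)\subseteq A\otimes H$, and $A^+=A\cap\ker\varepsilon$. Tensor products of complete spaces are completed. Monomials such as $x^\mu$ are always ordered monomials.

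\section{Preliminaries}\label{sec:prelim}

In this section we state the results on quantization that we use.

\subsection{Lie bialgebras and their quantization}

Let $(\g,\delta)$ be a finite-dimensional Lie bialgebra, let $\uu=\g^*$, and let $\dd=\g\oplus\uu$ be the double, with its invariant form $\langle\,,\rangle$. For dual bases $e_i$ of $\g$ and $e^i$ of $\uu$, put
\[
r=\sum_i e_i\otimes e^i,\qquad t=r+r^{21}.
\]
Write $\h^\circ\subseteq\uu$ for the annihilator of a subspace $\h\subseteq\g$. Then $\h$ is coisotropic if and only if $\h\oplus\h^\circ$ is a subalgebra of $\dd$. This subalgebra is \emph{Lagrangian}, that is, equal to its orthogonal complement.

Fix a rational Drinfeld associator, and let $\Phi$ be its value at $(\hbar t_{12},\hbar t_{23})$. Let $\Delta_0$ be the standard coproduct of $U(\dd)$.

\begin{thm}[{\cite[\S\S2--4]{EK96}}]\label{EK}
There is an element $J\in U(\dd)^{\otimes2}[[\hbar]]$, with $J\equiv1+\hbar r/2 \bmod \hbar^2$, that has the following properties.
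\begin{enumerate}
\item With $\Delta=J^{-1}\Delta_0J$ and $R=(J^{21})^{-1}e^{\hbar t/2}J$, the algebra $U_\hbar(\dd)=U(\dd)[[\hbar]]$ is a quasitriangular Hopf algebra. Thus $R\Delta(x)=\Delta^{\op}(x)R$, $(\Delta\otimes\id)R=R_{13}R_{23}$ and $(\id\otimes\Delta)R=R_{13}R_{12}$. Moreover $R\equiv1+\hbar r\bmod\hbar^2$.
\item Let $M$ be a $U_\hbar(\dd)$-module, let $\Delta\colon M\to M\otimes M$ be a map, and put $i=J\Delta$. Then $\Delta$ is a coassociative module map with $R\Delta=\Delta^{\op}$ if and only if $i$ is a module map for $\Delta_0$ and
\begin{equation}\label{drinfeld}
\Phi\,(i\otimes\id)\,i=(\id\otimes i)\,i,\qquad e^{\hbar t/2}\,i=i^{\op}.
\end{equation}
\item There are linear maps $x\mapsto x^\sharp$ from $U(\g)[[\hbar]]$ and $U(\uu)[[\hbar]]$ to $U_\hbar(\dd)$, with $x^\sharp\equiv x\bmod\hbar^2$, that preserve the unit and counit. Their images $U_\hbar(\g)$ and $U_\hbar(\uu)$ are Hopf subalgebras, and $R\in U_\hbar(\g)\otimes U_\hbar(\uu)$.
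\end{enumerate}
\end{thm}

\subsection{Coalgebras attached to Lagrangian subalgebras}

For a Lagrangian subalgebra $\lf\subseteq\dd$, let $M_\lf=U(\dd)/U(\dd)\lf$, with generator $v_\lf$ and the coproduct induced by $\Delta_0$. Since $t(v_\lf\otimes v_\lf)=0$, the map $i=\Delta_0$ satisfies \eqref{drinfeld}. Hence $M_\lf[[\hbar]]$ is a $U_\hbar(\dd)$-module coalgebra under $\Delta=J^{-1}\Delta_0$, and $R\Delta=\Delta^{\op}$. This is the construction of \cite[\S2.3]{EK95}. We identify $\dd/\lf$ with the subspace $\dd v_\lf$.

By the PBW theorem, the following standard lemma applies to $(M_\lf,\Delta_0)$; see \cite[Propositions 2.2 and 3.11]{Dr90}.

\begin{lemma}\label{coH}
Let $M$ be a coalgebra with basis $b_\tau$, $\tau\in\mathbb N^s$, and coproduct $\Delta_0b_\tau=\sum_{\sigma}\binom\tau\sigma b_\sigma\otimes b_{\tau-\sigma}$. Put $V=\Span\{b_\tau\mid|\tau|=1\}$ and $\partial z=z\otimes b_0+b_0\otimes z-\Delta_0z$. Then $\ker\partial=V$. If $E\in M\otimes M$ is a \emph{cocycle}, meaning that
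\[
(\Delta_0\otimes\id)E+E\otimes b_0=(\id\otimes\Delta_0)E+b_0\otimes E,
\]
then $E-E^{21}\in\Lambda^2V$, and $E$ lies in the image of $\partial$ if and only if $E=E^{21}$. All these maps preserve the $\mathbb N^s$-grading.
\end{lemma}

\section{Admissible filtrations}\label{sec:filt}

From now on $\uu$ is nilpotent. In this section we introduce the filtrations for which the formulas of Theorem \ref{EK} converge at $\hbar=1$.

\subsection{Definitions and basic examples}

\begin{definition}
Assign real weights $w_i$ to a basis $e_i$ of $\g$, and the weights $1-w_i$ to the dual basis of $\uu$. Let $F^a\dd$ be the span of the basis vectors of weight at least $a$. The filtration $F$ is \emph{admissible} if $[F^a\dd,F^b\dd]\subseteq F^{a+b}\dd$ for all $a,b$.
\end{definition}

By invariance of the form, admissibility is equivalent to
\begin{equation}\label{adm}
[F^a\g,F^b\g]\subseteq F^{a+b}\g,\qquad\delta(F^a\g)\subseteq F^{a+1}(\g\otimes\g),
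\end{equation}
and also to the same conditions for $\uu$. Note that $r,t\in F^1(\dd\otimes\dd)$. We filter $U(\dd)$ multiplicatively and give $M_\lf$ the quotient filtration. A basis is \emph{adapted} to a filtration if each filtration step is spanned by a subset of it.

\begin{prop}\label{two}
\begin{enumerate}
\item There is a canonical admissible filtration $F_0$ for which all weights of $\g$ are integers $\le0$.
\item If \eqref{hyp} holds, there is a canonical admissible filtration $F_1$ for which all weights of $\g$ are $\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $F_0^a\uu$, $a=1,2,\dots$, be the lower central series of $\uu$. The first condition in \eqref{adm} for $\uu$ is clear. The second holds for $a=1$, and follows for all $a$ from the cocycle identity.

(2) Let $\rr$ and $\nn$ be the radical and the nilradical of $\g$, and put $\af=\nn^\circ$. We first show that $\af$ is abelian; for this we may assume that $\Bbbk$ is algebraically closed. Since $\g/\nn$ is reductive, $\af=\rr^\circ\oplus Z$, where $Z$ is the space of characters of $\g$ that vanish on $\nn$. Condition \eqref{hyp} says that $[\rr^\circ,\rr^\circ]=0$. For $\chi\in Z$, the map $(\chi\otimes\id)\delta$ is a derivation of $\g$, so it sends $\rr$ into $\nn$. Hence $[\af,\af]\subseteq\rr^\circ$. By invariance of the form, $\mathfrak q=\g\oplus\af$ is a subalgebra of $\dd$ and $[\mathfrak q,\rr]\subseteq\nn$.

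Let $V$ be a composition factor of the $\mathfrak q$-module $\nn$. Then $\nn$ acts on $V$ by zero, so $\rr$ acts by scalars. Also $\af$ acts nilpotently, because $\uu$ is nilpotent. The characters $\chi_V=\tr_V|_\g$ span $Z$, since an element of $\rr$ that acts nilpotently on $\nn$ lies in $\nn$. For $x\in\g$ and $\xi\in\af$,
\[
0=\tr_V[x,\xi]=\langle[x,\xi],\chi_V\rangle=\langle x,[\xi,\chi_V]\rangle .
\]
So $Z$ is central in $\af$, and $\af$ is abelian. Equivalently, $\delta(\g)\subseteq\nn\wedge\g$. It follows that $[\g,\af]\subseteq\af+\nn$.

Put $N=\dim\g$ and $\nn_j=(\ad\af)^j\nn$, so that $\nn_N=0$. Assign the weight $N+j$ to the elements of $\nn_j$. For $a>0$, let $F_1^a\g$ be spanned by the iterated brackets of such elements of total weight at least $a$. For $a\le0$, put $F_1^a\g=\g$. Since $[\g,\nn_j]\subseteq\nn_j+[\nn,\nn]$, the first condition in \eqref{adm} holds. For $j<N$ we have
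\[
\delta(\nn_j)\subseteq\g\wedge\nn_{j+1}+\nn\wedge\nn\subseteq F_1^{N+j+1}(\g\otimes\g).
\]
The cocycle identity extends this estimate to iterated brackets. Together with $\delta(\g)\subseteq\nn\wedge\g$, this gives the second condition.
\end{proof}

\begin{lemma}\label{bounds}
Let $F$ be admissible. The coefficients of $\hbar^n$ in $J^{\pm1}$ and $R^{\pm1}$ lie in $F^n$, and the coefficient of $\hbar^n$ in $\sharp$ raises weights by at least $n$. The same estimates hold for $R^{\pm1}$, and for the products and coproducts of $U_\hbar(\g)$ and $U_\hbar(\uu)$, when these are transported by $\sharp$ to $U(\g)$ and $U(\uu)$.
\end{lemma}

\begin{proof}
In \cite[(3.1) and \S4.1]{EK96}, $J$ and $\sharp$ are built from $\Phi$, $e^{\hbar t/2}$, the coproducts of $M_\g$ and $M_\uu$, and the isomorphism $U(\dd)\to M_\g\otimes M_\uu$, $1\mapsto v_\g\otimes v_\uu$. This isomorphism and its inverse are filtered, by the PBW theorem. Each power of $\hbar$ comes with a factor $t\in F^1$. This gives the first assertion. The PBW projections of $U(\dd)$ onto $U(\g)$ and $U(\uu)$ are filtered, so the maps $\sharp$ have left inverses that satisfy the same estimates. The second assertion follows.
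\end{proof}

\subsection{Connected Hopf algebras}

Since $F_0^1U(\g)=0$, Lemma \ref{bounds} shows that the product and coproduct of $U_\hbar(\g)$, evaluated on elements of $U(\g)$, are polynomial in $\hbar$. Setting $\hbar=1$ gives a Hopf algebra $H(\g)$ with underlying vector space $U(\g)$. For every admissible filtration, $\gr H(\g)=U(\gr\g)$ as Hopf algebras.

\begin{thm}[Etingof--Gelaki \cite{EG08}]\label{EG}
The functor $\g\mapsto H(\g)$ is an equivalence from finite-dimensional Lie bialgebras with nilpotent dual to connected Hopf algebras of finite GK-dimension.
\end{thm}

This is stated in \cite{EG08} over $\mathbb C$, in the language of unipotent Poisson groups. We recall why every $H$ arises, over any $\Bbbk$. Filter $H$ multiplicatively, giving degree $j$ to the term $H_{(j+1)}$ of the coradical filtration. The associated graded Hopf algebra is generated by primitive elements, so it is the enveloping algebra of a finite-dimensional Lie algebra. The completed Rees algebra is thus a quantized enveloping algebra. By \cite[Theorem 2.1]{EK98}, it is the quantization of a Lie bialgebra over $\Bbbk[[\hbar]]$ with cobracket divisible by $\hbar$. This Lie bialgebra is graded, because the formulas are universal, and $\g$ is its value at $\hbar=1$. For finite-dimensional Lie bialgebras the universal construction agrees with that of Theorem \ref{EK}, by \cite[Part II]{EK96}.

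\begin{remark}\label{graded}
An $\mathbb N$-grading of $H(\g)$ induces one of $\g$. If the degree-zero part of $H(\g)$ is cocommutative, then $\delta(\g)\subseteq\g_{>0}\wedge\g$. Since $\g_{>0}$ is a nilpotent ideal, \eqref{hyp} holds. For $\mathrm{UM}(2,2)$, in the notation of \cite{YZ26}, give $\mathfrak{sl}_2$, $x_i$, $x_0$ and $y_i$ ($i=1,2$) the degrees $0$, $1$, $2$ and $3$.
\end{remark}

For the rest of the paper, $H=H(\g)$.

\begin{lemma}\label{grA}
Let $A\subseteq H$ be a right coideal subalgebra. For every admissible filtration, $\gr A$ is the enveloping algebra of a graded subalgebra of $\gr\g$. For $F_0$, this subalgebra has dimension $\GKdim A$.
\end{lemma}

\begin{proof}
The algebra $\gr A$ is a right coideal subalgebra of the cocommutative Hopf algebra $U(\gr\g)$. So it is a subbialgebra, and hence an enveloping algebra. For $F_0$, lift a homogeneous basis of its Lie algebra to elements $x_\alpha\in A$ of weights $w_\alpha\le0$. The monomials $x^\mu$ form a basis of $A$. Each $[x_\alpha,x_\beta]$ is a linear combination of generators of weight $w_\alpha+w_\beta$ and monomials of larger weight. Give $x_\alpha$ the degree $1-Cw_\alpha$, with $C$ a large integer. Then $A$ has a filtration by finite-dimensional subspaces whose associated graded algebra is the polynomial ring in the $x_\alpha$.
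\end{proof}

\subsection{A segment of filtrations}

Assume \eqref{hyp} from now on. Choose a basis $e_i$ of $\g$ adapted to both $F_0$ and $F_1$, with weights $w_i(0)$ and $w_i(1)$. Let $F_\lambda$, $0\le\lambda\le1$, be the filtration with weights
\[
w_i(\lambda)=(1-\lambda)w_i(0)+\lambda w_i(1).
\]
It does not depend on the basis. It is admissible, since \eqref{adm} is a system of linear inequalities in the weights. As $w_i(0)\le0\le w_i(1)$, we have
\begin{align}
&F_\lambda^a\g\subseteq F_\mu^a\g,\qquad F_\lambda^a\uu\supseteq F_\mu^a\uu\qquad(\lambda\le\mu),\label{mono}\\
&F_0^a\g=0\quad(a>0),\qquad F_1^a\uu=0\quad(a>1).\label{ends}
\end{align}

Call a closed interval $I\subseteq[0,1]$, possibly a point, \emph{regular} if no difference $w_i-w_j$ changes sign on $I$. The segment $[0,1]$ is a finite union of regular intervals. Let $I$ be regular and $\h\subseteq\g$ a subspace. Row reduction gives a basis of $\g$ that contains a basis of $\h$ and is adapted to every $F_\lambda$, $\lambda\in I$. Its dual basis is adapted as well, and contains a basis of $\h^\circ$. Taking monomials, we get adapted bases of $U(\dd)$, of $H$, and of $M_\lf$ for $\lf=\h\oplus\h^\circ$ with $\h$ coisotropic. The weight $\wt(b)$ of a basis vector $b$ is an affine function on $I$.

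For such a space $V$, put $F^a=F_I^a=\bigcap_{\lambda\in I}F_\lambda^a$, and let $\widehat V_I$ be the completion. It consists of the series in the basis vectors that have only finitely many terms outside each $F^a$. For an affine function $a$ on $I$, we write $O(a)$ for such a series in which every term has weight at least $a$ throughout $I$. We use two elementary facts freely.
\begin{itemize}
\item If each basis vector $b$ is replaced by $b+O(\wt(b)+c)$, for a fixed $c>0$, the result is again a topological basis with the same weights.
\item For $I'\subseteq I$, the map $\widehat V_I\to\widehat V_{I'}$ is injective.
\end{itemize}
By Lemma \ref{bounds}, all the formulas of Section \ref{sec:prelim} converge at $\hbar=1$ in these completions. We write $D_I$ for the completion of $U(\dd)$, and embed $\widehat H_I$ in $D_I$ by $\sharp$.

Let $0=\lambda_0<\dots<\lambda_m=1$ be a subdivision into regular intervals $I_j=[\lambda_{j-1},\lambda_j]$. A \emph{global element} is a family of elements of the $\widehat V_{I_j}$ such that consecutive members agree in $\widehat V_{\lambda_j}$. We may always refine the subdivision. A global element that vanishes at one point of $[0,1]$ vanishes everywhere.

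\section{From coisotropic subalgebras to coideal subalgebras}\label{sec:quant}

Throughout this section, $\h\subseteq\g$ is coisotropic and $\lf=\h\oplus\h^\circ$. Thus $\dd/\lf=\g/\h\oplus\uu/\h^\circ$, compatibly with every $F_\lambda$.

\subsection{The canonical grouplike element}

\begin{prop}\label{exist}
There is a series $v=v_\lf+\sum_{n\ge2}\hbar^nv_n$ in $M_\lf[[\hbar]]$ such that $\Delta v=v\otimes v$, and $v_n\in F_\lambda^nM_\lf$ for all $n$ and all $\lambda\in[0,1]$.
\end{prop}

\begin{proof}
Put $M=M_\lf[[\hbar]]$. Since $r\in\h\otimes\uu+\g\otimes\h^\circ$, the element $v_\lf$ is grouplike modulo $\hbar^2$. Let $n\ge2$, and suppose that $v=v_\lf+\hbar^2v_2+\dots+\hbar^{n-1}v_{n-1}$ satisfies the weight conditions and
\[
\Delta v\equiv v\otimes v+\hbar^nE\pmod{\hbar^{n+1}}.
\]
By Lemma \ref{bounds}, $E\in F_\lambda^n$ for all $\lambda$. By coassociativity, $E$ is a cocycle. So $\omega=E^{21}-E$ lies in $\Lambda^2(\dd/\lf)$, by Lemma \ref{coH}. The identity $R\Delta=\Delta^{\op}$ gives
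\begin{equation}\label{Omega}
\Omega:=\hbar^{-1}(R-1)(v\otimes v)\equiv\hbar^{n-1}\omega\pmod{\hbar^n}.
\end{equation}
Recall that $\hbar^{-1}(R-1)$ lies in $U_\hbar(\g)\otimes U_\hbar(\uu)$ and reduces to $r$.

We claim that $\omega=0$. Its component in $\Lambda^2(\g/\h)$ vanishes by \eqref{ends}, because $\omega\in F_0^n$.

Suppose that $n=2$. Then $v=v_\lf$. Since $x^\sharp\equiv x\bmod\hbar^2$, we have $U_\hbar(\g)v\subseteq U(\g)v_\lf[[\hbar]]+\hbar^2M$. By \eqref{Omega}, $\omega\in(\g/\h)\otimes(\dd/\lf)$. By antisymmetry, $\omega\in\Lambda^2(\g/\h)$, so $\omega=0$.

Suppose that $n\ge3$. The component of $\omega$ in $\Lambda^2(\uu/\h^\circ)$ vanishes by \eqref{ends}, because $\omega\in F_1^n$. It remains to treat the mixed component. For $f\in M_\lf^*$, put
\[
b_f=(\id\otimes f)\bigl(\hbar^{-1}(R-1)(1\otimes v)\bigr)\in U_\hbar(\g).
\]
By \eqref{Omega}, $b_fv\in\hbar^{n-1}M$. Modulo $\hbar$ we have $b_f=\sum_ie_if(e^iv_\lf)$, and these elements span $\h$. Lift a basis of a complement of $\h$ in $\g$ to elements $y_\beta\in U_\hbar(\g)$, and let $S_\g\subseteq M$ be the closed span of the $y^\nu v$. By the PBW theorem,
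\[
U_\hbar(\g)v\subseteq S_\g+\hbar^{n-1}M .
\]
The quotient $M/S_\g$ is topologically free, with reduction $M_\lf/U(\g)v_\lf$. In the same way we obtain $S_\uu$ with $U_\hbar(\uu)v\subseteq S_\uu+\hbar^{n-1}M$. So the image of $\Omega$ in $(M/S_\g)\otimes(M/S_\uu)$ is divisible by $\hbar^{2n-2}$, hence by $\hbar^n$. By \eqref{Omega}, the component of $\omega$ in $(\uu/\h^\circ)\otimes(\g/\h)$ vanishes. Antisymmetry now proves the claim.

We need $v_n$ with $\partial v_n=E$ and $v_n\in F_\lambda^n$ for all $\lambda$. Take a subdivision into regular intervals $I_j$. Lemma \ref{coH}, applied with an adapted basis, gives solutions $z_j\in F_{I_j}^n$. Suppose that a solution $z$ lies in $F_\lambda^n$ for all $\lambda\le\lambda_j$. Then
\[
z_{j+1}-z=p+q,\qquad p\in F_{\lambda_j}^n(\g/\h),\quad q\in F_{\lambda_j}^n(\uu/\h^\circ).
\]
By \eqref{mono}, the solution $z+q=z_{j+1}-p$ lies in $F_\lambda^n$ for all $\lambda\le\lambda_{j+1}$. After finitely many steps we obtain $v_n$.
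\end{proof}

Setting $\hbar=1$ gives a global element $v_\h$ of $M_\lf$ with
\[
\Delta v_\h=v_\h\otimes v_\h,\qquad R(v_\h\otimes v_\h)=v_\h\otimes v_\h,\qquad v_\h\equiv v_\lf\bmod F^2 .
\]
The next lemma shows that $v_\h$ does not depend on any choice.

\begin{lemma}\label{unique}
Let $v$ and $v'$ be global elements of $M_\lf$, both congruent to $v_\lf$ modulo $F^2$. If both are grouplike for $\Delta$, or both are grouplike for $\Delta_0$, then $v=v'$.
\end{lemma}

\begin{proof}
Suppose that $z=v-v'$ lies in $F^n$ on every $I_j$, where $n\ge2$. The coproduct of $z$ is $z\otimes v+v'\otimes z$, so $\partial z\in F^{n+1}$. By Lemma \ref{coH}, on $I_j$ we have
\[
z\equiv p_j+q_j\bmod F^{n+1},\qquad p_j\in F_{I_j}^n(\g/\h),\quad q_j\in F_{I_j}^n(\uu/\h^\circ).
\]
Moreover $p_j\equiv p_{j+1}$ and $q_j\equiv q_{j+1}$ modulo $F_{\lambda_j}^{n+1}$. By \eqref{ends}, $p_1=0$. If $p_j\in F_{I_j}^{n+1}$, then $p_{j+1}\in F_{\lambda_j}^{n+1}$, and so $p_{j+1}\in F_{I_{j+1}}^{n+1}$ by \eqref{mono}. Hence $p_j\in F_{I_j}^{n+1}$ for all $j$. Starting from $q_m=0$ and moving to the left gives the same conclusion for the $q_j$. Thus $z\in F^{n+1}$ on every $I_j$, and $z=0$ by induction.
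\end{proof}

\subsection{Construction of the coideal subalgebra}

Working in the completion at $\lambda=0$, define
\begin{equation}\label{Ah}
A(\h)=\Bigl\{a\in H\Bigm|\sum a_{(1)}v_\h\otimes a_{(2)}=v_\h\otimes a\Bigr\}.
\end{equation}
This is a right coideal subalgebra of $H$, and $A(\h)^+v_\h=0$.

\begin{prop}\label{size}
For the filtration $F_0$ we have $\gr A(\h)=U(\gr\h)$. In particular, $\GKdim A(\h)=\dim\h$.
\end{prop}

\begin{proof}
Write $v=v_\h$. By Lemma \ref{grA}, $\gr A(\h)$ is the enveloping algebra of a subalgebra of $\gr\g$. This subalgebra kills the symbol of $v_\lf$, so it is contained in $\gr\h$.

For the converse, write $R^{-1}=\sum P'\otimes P''$. For a continuous functional $f$ on the completion of $M_\lf$, put $a_f=\sum P'f(P''v)$. This element lies in $\widehat H_0=H$. From $(\Delta\otimes\id)R^{-1}=R_{23}^{-1}R_{13}^{-1}$ and $R^{-1}(v\otimes v)=v\otimes v$, we get $a_f\in A(\h)$. Choose an adapted basis of $\g$ containing a basis of $\h$. Let $x$ be one of the basis vectors in $\h$, let $\eta\in\uu$ be the dual vector, and let $f$ take the coefficient of $\eta v_\lf$. Since $R^{-1}\equiv1-r\bmod F^2$, we find
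\[
a_f-f(v)=-x+O(\wt(x)+1).
\]
So $\gr A(\h)$ contains $\gr\h$.
\end{proof}

\section{From coideal subalgebras to coisotropic subalgebras}\label{sec:dequant}

In this section $A\subseteq H$ is an arbitrary right coideal subalgebra. We attach a coalgebra to $A$ on each of finitely many intervals, and identify it with a completion of some $M_\lf$.

\subsection{PBW generators along the segment}

\begin{definition}
A regular interval $I$ is \emph{adapted to $A$} if there are a number $0<c\le1$, a basis $\{\bar x_\alpha\}\cup\{\bar y_\beta\}$ of $\g$ adapted to every $F_\lambda$ with $\lambda\in I$, and elements
\[
x_\alpha=\bar x_\alpha+O(\wt(\bar x_\alpha)+c)\in A^+,
\]
such that $A$ lies in the closed span of the monomials $x^\mu$ in $\widehat H_I$.
\end{definition}

We write $y_\beta$ for $\bar y_\beta$ regarded as an element of $H$. The products $y^\nu x^\mu$ form a topological basis of $\widehat H_I$. Subintervals of $I$ are also adapted to $A$.

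\begin{lemma}\label{adapted}
There is a subdivision of $[0,1]$ into intervals adapted to $A$. On each of them, the number of elements $x_\alpha$ is $\GKdim A$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and one side of $\lambda$. By Lemma \ref{grA}, $\gr A=U(\h_\lambda)$ for the filtration $F_\lambda$, where $\h_\lambda$ is a graded subalgebra of $\gr\g$. Identify $\gr\g$ with $\g$ by the basis $e_i$. Row reduction gives a homogeneous basis $\bar x_\alpha$ of $\h_\lambda$ that extends to a basis of $\g$ adapted to $F_\lambda$ and to the nearby filtrations on the chosen side.

Choose $x_\alpha\in A^+$ with symbol $\bar x_\alpha$. The difference $x_\alpha-\bar x_\alpha$ is a finite sum of monomials whose weight at $\lambda$ exceeds that of $\bar x_\alpha$. By continuity, it is $O(\wt(\bar x_\alpha)+c)$ on a short interval $I$ with endpoint $\lambda$, for some $c>0$.

Expand $a\in A$ in the basis $y^\nu x^\mu$ of $\widehat H_I$. Suppose that terms with $\nu\ne0$ occur, and consider the least weight at $\lambda$ of such a term. Subtract from $a$ the finitely many terms of smaller weight, which lie in $A$. The result is an element of $A$ whose symbol is not in $U(\h_\lambda)$, a contradiction. So $I$ is adapted to $A$, and compactness gives the subdivision.

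On an adapted interval, the number of $x_\alpha$ equals $\dim\h_\lambda$ for every $\lambda$ in the interval. So it is the same on all intervals, and Lemma \ref{grA} evaluates it at $\lambda=0$.
\end{proof}

\subsection{The coalgebra attached to a coideal subalgebra}

Let $I$ be adapted to $A$. Let $\{\bar\eta_\alpha\}\cup\{\bar k_\beta\}$ be the basis of $\uu$ dual to $\{\bar x_\alpha\}\cup\{\bar y_\beta\}$. We write $\bar e$ for the family consisting of the $\bar y_\beta$ followed by the $\bar\eta_\alpha$.

Let $C$ be the quotient of $\widehat H_I$ by the closed left ideal generated by $A^+$, and let $\bar1$ be the class of $1$. Then $C$ is an $H$-module coalgebra with topological basis $y^\nu\bar1$. In this basis its coproduct is that of Lemma \ref{coH}, up to terms that raise weights by at least $1$.

Let $a$ be an affine function on $I$. A continuous functional $f$ on $C$ has \emph{order} $a$ if $f(y^\nu\bar1)=0$ unless $\wt(y^\nu)\le a$ on $I$. The functionals that have some order form an algebra $C'$ under convolution, and a right $H$-module. For $f\in C'$ put
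\[
k_f=(f\otimes\id)\bigl(R(\bar1\otimes1)\bigr)\in D_I .
\]
If $f$ has order $a$, then $k_f=O(-a)$. The $k_f$ play the role of the dual coideal subalgebra in \cite{CG06}.

Define $M_I$ as the quotient of $D_I$ by the closed left ideal generated by $A^+$ and the elements $k_f-f(\bar1)$, for $f\in C'$. Let $v$ be the class of $1$. When $I=\{\lambda\}$, the algebra $C'$ is the continuous dual of $C$, so $M_\lambda$ depends only on $A$.

\begin{prop}\label{MI}
The elements $\bar e^\tau v$ form a topological basis of $M_I$, adapted to the quotient filtrations. The module $M_I$ has a unique $D_I$-linear coproduct with $\Delta v=v\otimes v$. It is coassociative and satisfies $R\Delta=\Delta^{\op}$.
\end{prop}

\begin{proof}
The identity $(\Delta\otimes\id)R=R_{13}R_{23}$ gives $k_fk_{f'}=k_{ff'}$. For $a\in A$, apply the first factor of $R\Delta(a)=\Delta^{\op}(a)R$ to $\bar1$, and then apply $f$. Since $\Delta(a)\in A\otimes H$, this gives
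\[
k_f\,a=\sum a_{(1)}\,k_{f\cdot a_{(2)}} .
\]
Hence the span of the products $ak_f$ is a subalgebra of $D_I$. Let $L$ be its closure.

Let $f_\beta\in C'$ take the coefficient of $y_\beta\bar1$, and put $k_\beta=k_{f_\beta}$. From $R\equiv1+r\bmod F^2$ and $x_\alpha\bar1=0$, we get
\[
k_\beta=\bar k_\beta+O(\wt(\bar k_\beta)+c).
\]
Therefore the products $\bar e^\tau x^\mu k^\sigma$ form a topological basis of $D_I$.

We claim that every $k_f$ lies in the closed span of the $k^\sigma$. Let $f$ have order $a$, and fix an integer $N\ge1$. Convolution agrees with multiplication of formal power series in the $f_\beta$, up to terms whose order is lower by $1$. Applying Taylor's formula $N$ times, we can write $f$ as a finite sum of three kinds of terms:
\begin{itemize}
\item scalar multiples of monomials $f^\sigma$;
\item products $f^\sigma f'$, where $|\sigma|=N$ and $f'$ has order $a-\wt(y^\sigma)$;
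\item a functional of order $a-N$.
\end{itemize}
Since $k^\sigma=O(|\sigma|-\wt(y^\sigma))$, the last two kinds contribute $O(N-a)$ to $k_f$. The claim follows.

Thus $L$ is the closed span of the $x^\mu k^\sigma$. The left ideal defining $M_I$ is generated by $L\cap\ker\varepsilon$, so it is the closed span of the $\bar e^\tau x^\mu k^\sigma$ with $(\mu,\sigma)\ne(0,0)$. This proves the first assertion.

For $a\in A$ we have $\Delta(a)(v\otimes v)=v\otimes av=\varepsilon(a)\,v\otimes v$. Write $R=\sum R'\otimes R''$. Then $(\id\otimes\Delta)R=R_{13}R_{12}$ gives $\Delta(k_f)=\sum k_{f\cdot R'}\otimes R''$, and so
\[
\Delta(k_f)(v\otimes v)=v\otimes k_fv=f(\bar1)\,v\otimes v .
\]
Hence the coproduct of $D_I$ descends to $M_I$. Finally, the relations $k_fv=f(\bar1)v$ say that $R(\bar1\otimes v)=\bar1\otimes v$. It follows that $R(v\otimes v)=v\otimes v$, and therefore $R\Delta=\Delta^{\op}$ on $M_I$.
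\end{proof}

For $\lambda\in I$ the same data may be used for $I$ and for $\{\lambda\}$. So the natural map $M_I\to M_\lambda$ is injective, and we may speak of global elements of the family $(M_{I_j})$. The generator $v$ is one of them.

\subsection{Classical points}

Put $i=J\Delta$ on $M_I$. By Theorem \ref{EK}(2), it is a module map for $\Delta_0$ and satisfies \eqref{drinfeld} at $\hbar=1$. A \emph{classical point} is an element $w\equiv v\bmod F^2$ with $i(w)=w\otimes w$.

\begin{lemma}\label{point}
There is a global classical point $w$, and $t(w\otimes w)=0$.
\end{lemma}

\begin{proof}
We first work on one interval $I$. From $R(v\otimes v)=v\otimes v$ we get $r(v\otimes v)\in F^2$. Hence $i(v)=J(v\otimes v)\equiv v\otimes v\bmod F^2$. So, in the basis $\bar e^\tau v$, the map $i$ is the coproduct of Lemma \ref{coH} up to terms that raise weights by at least $2$.

Suppose that $w\equiv v\bmod F^2$ and $i(w)=w\otimes w+E$, with $E\in F^n$ and $n\ge2$. The second identity in \eqref{drinfeld} gives
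\[
(e^{t/2}-1)(w\otimes w)\equiv E^{21}-E\bmod F^{n+1}.
\]
The left side is symmetric and the right side is antisymmetric, so both lie in $F^{n+1}$. Since $(e^{t/2}-1)/t$ is invertible, $t(w\otimes w)\in F^{n+1}$. Consequently $\Phi$ fixes $w\otimes w\otimes w$ modulo $F^{n+1}$. The first identity in \eqref{drinfeld} now shows that $E$ is a cocycle modulo $F^{n+1}$, and we have seen that it is symmetric modulo $F^{n+1}$. Lemma \ref{coH} gives $z\in F^n$ such that $w+z$ is grouplike for $i$ modulo $F^{n+1}$. In the limit we obtain a classical point of $M_I$. The same computation with $E=0$ shows that $t(w\otimes w)=0$ for every classical point.

It remains to patch. Suppose that we have a classical point $w$ over $[0,\lambda_j]$ and a classical point $w'$ over $I_{j+1}$. Suppose that they agree modulo $F^n$ at $\lambda_j$, with $n\ge2$. Their difference is primitive modulo $F^{n+1}$. So in $M_{\lambda_j}$,
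\[
w'\equiv w+(p+q)w\bmod F^{n+1},\qquad p\in F_{\lambda_j}^n\g,\quad q\in F_{\lambda_j}^n\uu .
\]
By \eqref{mono}, $e^qw$ is a classical point over $[0,\lambda_j]$, and $e^{-p}w'$ is a classical point over $I_{j+1}$. These agree modulo $F^{n+1}$ at $\lambda_j$. For large $n$ we have $F_{\lambda_j}^n\dd=0$, so only finitely many corrections occur, after which the two points agree. Induction on $j$ completes the proof.
\end{proof}

\begin{prop}\label{split}
Let $w$ be a global classical point, and let $\lf$ be its annihilator in $\dd$. Then $\h=\lf\cap\g$ is coisotropic of dimension $\GKdim A$, and $\lf=\h\oplus\h^\circ$. For each $j$, the map $v_\lf\mapsto w$ identifies $M_{I_j}$ with the completion of $M_\lf$ over $I_j$, as a filtered module coalgebra.
\end{prop}

\begin{proof}
The subalgebra $\lf$ is the same on all the intervals, because the maps $M_I\to M_\lambda$ are injective. On an adapted interval, the $\bar e^\tau w$ form a topological basis in which $i$ is exactly the coproduct of Lemma \ref{coH}. For $x\in\dd$ the element $xw$ is primitive. So it is a linear combination of the $\bar y_\beta w$ and the $\bar\eta_\alpha w$, involving only weights at least that of $x$. Hence $\dd=\lf\oplus\Span(\bar e)$, and the projection onto $\Span(\bar e)$ is filtered. This gives the last assertion. Also $\dim\lf=\dim\g$. The relation $t(w\otimes w)=0$ means that $\lf^\perp\subseteq\lf$, so $\lf$ is Lagrangian.

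Put $s=\GKdim A$. We show that $\dim(\lf\cap\uu)\ge\dim\g-s$ and $\dim(\lf\cap\g)\ge s$, which finishes the proof.

At $\lambda=0$, each $\bar k_\beta$ has weight at least $1$, and each $\bar y_\beta$ has weight at most $0$. So $\bar k_\beta w$ is a combination of the $\bar\eta_\alpha w$ alone. This gives the first inequality.

At $\lambda=1$, the element $\bar x_\alpha^\sharp v$ lies in $\widehat H_1v$, so it is a series in the $y^\nu v$ of weight at least $\wt(\bar x_\alpha)\ge0$. The map $\sharp$ differs from the inclusion by terms that raise weights by at least $2$, and $v\equiv w\bmod F^2$. Hence $\bar x_\alpha w$ is congruent modulo $F^2$ to a series in the $\bar y^\nu w$. The $\bar\eta_{\alpha'}$ have weight at most $1$, so no $\bar\eta_{\alpha'}w$ occurs in $\bar x_\alpha w$. Thus $\bar x_\alpha w$ is a combination of the $\bar y_\beta w$ alone. This gives the second inequality.
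\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{main}
Assume \eqref{hyp}. Then $\h\mapsto A(\h)$ is a bijection from the coisotropic subalgebras of $\g$ onto the right coideal subalgebras of $H(\g)$. It commutes with the automorphisms of the Lie bialgebra $\g$, and $\GKdim A(\h)=\dim\h$.
\end{thm}

The proof of injectivity relies on the following lemma.

\begin{lemma}\label{back}
Let $A=A(\h)$ and $\lf=\h\oplus\h^\circ$, and let $I$ be adapted to $A$. Then $v\mapsto v_\h$ defines an isomorphism of filtered module coalgebras from $M_I$ onto the completion of $M_\lf$ over $I$.
\end{lemma}

\begin{proof}
For $a\in A^+$, the global element $av_\h$ vanishes at $\lambda=0$, hence everywhere. From $x_\alpha v_\h=0$ we get $\bar x_\alpha v_\lf=O(\wt(\bar x_\alpha)+c)$. So we may change each $\bar x_\alpha$ by $O(\wt(\bar x_\alpha)+c)$ to an element of $\h$. By Lemma \ref{adapted} and Proposition \ref{size}, the $\bar x_\alpha$ then form a basis of $\h$. Consequently the $\bar e^\tau v_\h$ form a topological basis of the completion of $M_\lf$, and the map $\bar1\mapsto v_\h$ embeds $C$ in this completion.

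The relation $R(v_\h\otimes v_\h)=v_\h\otimes v_\h$ therefore gives $R(\bar1\otimes v_\h)=\bar1\otimes v_\h$. That is, $k_fv_\h=f(\bar1)v_\h$ for all $f\in C'$. So $v\mapsto v_\h$ defines a map of module coalgebras. By Proposition \ref{MI}, it sends a topological basis to a topological basis with the same weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The dimension formula is Proposition \ref{size}. Equivariance follows from Lemma \ref{unique}, since the filtrations $F_\lambda$ are canonical.

Let $A$ be a right coideal subalgebra. Lemma \ref{point} and Proposition \ref{split} give a coisotropic subalgebra $\h$ with $\dim\h=\GKdim A$. They also identify $v$ with a global element of $M_\lf$ that is grouplike for $\Delta$ and congruent to $v_\lf$ modulo $F^2$. By Lemma \ref{unique}, $v=v_\h$. Since $A^+v=0$ and $\Delta(A)\subseteq A\otimes H$, definition \eqref{Ah} gives $A\subseteq A(\h)$. By Lemma \ref{grA} and Proposition \ref{size}, the two algebras have the same associated graded algebra for $F_0$. The weights of $F_0$ on $H$ are integers $\le0$, so $A=A(\h)$.

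Suppose that $A(\h)=A(\h')$, and let $\lf,\lf'$ be the corresponding Lagrangian subalgebras. Lemma \ref{back} identifies the completions of $M_\lf$ and $M_{\lf'}$ on all intervals of a subdivision, compatibly, sending $v_\h$ to $v_{\h'}$. The identification respects $\Delta_0=J\Delta$. So $v_{\lf'}$ becomes a global element of $M_\lf$ that is grouplike for $\Delta_0$ and congruent to $v_\lf$ modulo $F^2$. By Lemma \ref{unique}, it equals $v_\lf$. Comparing annihilators gives $\lf=\lf'$, and hence $\h=\h'$.
\end{proof}

Theorem \ref{intro-main} follows from Theorems \ref{EG} and \ref{main}, since the antipode is bijective and exchanges right and left coideal subalgebras. For Corollary \ref{intro-cor}, note that being coisotropic is a closed condition, and that the annihilator of a hyperplane is a line, which is always a subalgebra.

\section{Computations in GK-dimension three}\label{sec:comp}

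We now apply Theorem \ref{main} to the Hopf algebras treated in \cite[Section 6]{YZ26}.

\subsection{The two families}

Let $H$ be a noncocommutative connected Hopf algebra of GK-dimension three. Then $\uu$ is the Heisenberg Lie algebra. So $\g$ has a basis $x,y,z$ with
\[
\delta(x)=\delta(y)=0,\qquad\delta(z)=x\wedge y .
\]
The cocycle identity shows that $\Span\{x,y\}$ is a subalgebra. If it is abelian, then it is an ideal. Otherwise we may assume that $[x,y]=y$. The cocycle and Jacobi identities then give, after adding a multiple of $x$ to $z$,
\[
[z,x]=-z+\kappa y,\qquad[z,y]=0\qquad(\kappa\in\Bbbk).
\]
In both cases $\g=V\rtimes\Bbbk s$, where $V$ is a two-dimensional abelian ideal on which $s$ acts by an operator $T$. In the first case, $V=\Span\{x,y\}$, $s=z$, and $T$ is arbitrary. In the second case, $V=\Span\{y,z\}$, $s=x$, $T(y)=y$ and $T(z)=z-\kappa y$. In particular, $\g$ is solvable.

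\begin{prop}
The right coideal subalgebras of $H$ of GK-dimension one correspond to the lines in $\Span\{x,y\}$. Those of GK-dimension two are $A(V)$ and the algebras $A\bigl(\ell\oplus\Bbbk(s+p)\bigr)$, where $\ell\subset V$ is a $T$-stable line and $p\in V/\ell$.
\end{prop}

\begin{proof}
A line is coisotropic exactly when its annihilator contains $[\uu,\uu]$, that is, when it lies in $\ker\delta$. A plane is coisotropic exactly when it is a subalgebra. A two-dimensional subalgebra other than $V$ meets $V$ in a $T$-stable line, and every plane of the stated form is a subalgebra. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Some observations}

\begin{remark}
In GK-dimension two the parameter space thus consists of one point, together with one affine line for each eigenline of $T$. There are two such lines when $T$ has distinct eigenvalues in $\Bbbk$, one when $T$ is a Jordan block, and a $\mathbb P^1$ of them when $T$ is scalar. These are the three patterns in \cite[Tables 1 and 2]{YZ26}. The jumps found there, at $\lambda_1=\lambda_2$ for $A(\lambda_1,\lambda_2,0)$ and at $\lambda=0$ for $B(\lambda)$, are the jumps in the set of eigenlines of a $2\times2$ matrix that becomes scalar.
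\end{remark}

\begin{remark}
Our method does not reach beyond \eqref{hyp}. If $F$ is an admissible filtration with $F^0\g=\g$, then the elements of positive weight form a nilpotent ideal $\nn$ with $\delta(\g)\subseteq\nn\wedge\g$. So \eqref{hyp} is equivalent to the existence of $F_1$.
\end{remark}

\begin{thebibliography}{BOZZ15}

\bibitem[BG16]{BG16} K. A. Brown and P. Gilmartin, Quantum homogeneous spaces of connected Hopf algebras, \emph{J. Algebra} 454 (2016), 400--432.

\bibitem[BOZZ15]{BOZZ15} K. A. Brown, S. O'Hagan, J. J. Zhang and G. Zhuang, Connected Hopf algebras and iterated Ore extensions, \emph{J. Pure Appl. Algebra} 219 (2015), 2405--2433.

\bibitem[CG06]{CG06} N. Ciccoli and F. Gavarini, A quantum duality principle for coisotropic subgroups and Poisson quotients, \emph{Adv. Math.} 199 (2006), 104--135.

\bibitem[Dr90]{Dr90} V. G. Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math. J.} 1 (1990), 1419--1457.

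\bibitem[Dr93]{Dr93} V. G. Drinfeld, On Poisson homogeneous spaces of Poisson--Lie groups, \emph{Theoret. and Math. Phys.} 95 (1993), 524--525.

\bibitem[EKS00]{EKS00} B. Enriquez and Y. Kosmann-Schwarzbach, Quantum homogeneous spaces and quasi-Hopf algebras, arXiv:math/9912243.

\bibitem[EG08]{EG08} P. Etingof and S. Gelaki, Quasisymmetric and unipotent tensor categories, \emph{Math. Res. Lett.} 15 (2008), 857--866.

\bibitem[EK95]{EK95} P. Etingof and D. Kazhdan, Quantization of Poisson algebraic groups and Poisson homogeneous spaces, arXiv:q-alg/9510020.

\bibitem[EK96]{EK96} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, I, \emph{Selecta Math. (N.S.)} 2 (1996), 1--41.

\bibitem[EK98]{EK98} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, II, \emph{Selecta Math. (N.S.)} 4 (1998), 213--231.

\bibitem[Oh10]{Oh10} J. Ohayon, Quantization of coisotropic subalgebras in complex semisimple Lie algebras, arXiv:1005.1371.

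\bibitem[Oh12]{Oh12} J. Ohayon, \emph{Quantification des sous-alg\`ebres coisotropes}, PhD thesis, Universit\'e Montpellier II, 2012.

\bibitem[YZ26]{YZ26} B.-F. Yu and G.-S. Zhou, The structure of iterated Hopf Ore extensions, arXiv:2607.28234.

\bibitem[ZSL20]{ZSL20} G.-S. Zhou, Y. Shen and D.-M. Lu, The structure of connected (graded) Hopf algebras, \emph{Adv. Math.} 372 (2020), 107292.

\bibitem[Zh13]{Zh13} G. Zhuang, Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension, \emph{J. Lond. Math. Soc.} 87 (2013), 877--898.

\end{thebibliography}

\end{document}
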